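\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\E}{\mathbf E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cum}{Cum}
\DeclareMathOperator{\Cov}{Cov}

\title[Full eigenstate thermalization]{Full Eigenstate Thermalization for Wigner Matrices and Their Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52, 46L54}
\keywords{Eigenstate thermalization; Eigenvector correlations; Free cumulants}

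\begin{document}
\maketitle

\section{Introduction}

Let $H$ be an $N\times N$ Wigner matrix with eigenvalues $\lambda_a$ and orthonormal eigenvectors $u_a$. Erd\H os and Schr\"oder \cite{ES} showed that, for $f$ of bounded variation, the matrix element $f(H)_{11}=\sum_a f(\lambda_a)|u_a(1)|^2$ fluctuates on the scale $N^{-1/2}$. Its variance, multiplied by $N$, converges to
\begin{equation}\label{ESvar}
\mathcal V(f)=\frac2\beta\int f^2\,d\mu_{sc}-\frac2\beta\Big(\int f\,d\mu_{sc}\Big)^2+s_2\Big(\int xf\,d\mu_{sc}\Big)^2+s_4\Big(\int (x^2-1)f\,d\mu_{sc}\Big)^2 .
\end{equation}
Here $\mu_{sc}$ is the semicircle law, $\beta\in\{1,2\}$ is the symmetry class, $s_2=N\E H_{11}^2-2/\beta$ and $s_4=N^2\E|H_{12}|^4-1-2/\beta$. Uncorrelated eigenvectors would produce only the first term. The other three come from correlations of relative size $1/N$ between different eigenvectors, which matter because there are $N^2$ pairs. Formula \eqref{ESvar} describes these correlations only after summation against $f$.

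Such small correlations govern all multi-point functions of $H$, and they are the subject of a conjecture in quantum statistical mechanics. Write $A[a,b]=\langle u_a,Au_b\rangle$ for an observable $A$. The eigenstate thermalization hypothesis (ETH) of Deutsch \cite{Deu} and Srednicki \cite{Sre} says that $A[a,b]$ equals $\delta_{ab}$ times a smooth function of the energy, plus a fluctuation of size $N^{-1/2}$. Foini and Kurchan \cite{FK} observed that these fluctuations cannot be independent. They postulated that for distinct indices
\begin{equation}\label{FKansatz}
\E\, A[a_1,a_2]A[a_2,a_3]\cdots A[a_n,a_1]\approx N^{1-n}F_n(\lambda_{a_1},\dots,\lambda_{a_n})
\end{equation}
with a smooth function $F_n$, and that products with repeated indices factorize into such cycles. This is called the \emph{full ETH}. Its connection with free cumulants was found in \cite{PFK}. The difficulty is that the product in \eqref{FKansatz} has typical size $N^{-n/2}$, so for $n\ge3$ one has to identify a mean that is far smaller than the fluctuations.

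In this paper we prove the full ETH for Wigner matrices with smooth entry distributions. The result holds for individual eigenvectors anywhere in the spectrum, conditionally on all eigenvalues, and with the optimal relative error $N^{-1+\epsilon}$. We also prove it in the setting proposed by Deutsch: an \emph{arbitrary} bounded Hamiltonian plus a random perturbation, whose norm may be a small negative power of $N$. In that case it holds outside the regions of low spectral density. As an application we resolve \eqref{ESvar} into the covariances of single pairs of eigenvectors.

For Haar distributed eigenvectors \eqref{FKansatz} follows from the Weingarten calculus \cite{CS}. We know of no earlier proof, for any $n\ge 3$, in an ensemble without rotational invariance. The ordinary ETH bound was proved for Wigner matrices in \cite{CES1}, and in the bulk of deformed Wigner matrices with coupling of order one in \cite{CEHK}; see \cite{Ben} for quantum unique ergodicity at small coupling. Gaussian fluctuations of eigenvector components and overlaps were obtained in \cite{BY,CES2,BC}. Recently Benigni and Lopatto \cite{BL} reached the rate $N^{-1/2+\epsilon}$ for components of smooth Wigner matrices. Even this precision does not detect \eqref{FKansatz} for $n=3$. Multi-resolvent laws \cite{CES3,CES4} do detect it after averaging over energy windows. However, their optimal error $N^{-1}\eta^{-n/2}$ requires windows of width $\eta\gg N^{-2/n}$, which contain almost $N$ eigenvalues when $n$ is large.

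Our method passes directly from almost macroscopic scales to single eigenvectors. Integration by parts along a rotation of two eigenvectors expresses the difference of their moments as the difference of their eigenvalues times a longer moment. Iterating this identity gives Newton's interpolation formula in the energy. After averaging over the interpolation nodes, the remainder is a power of a single operator norm, which can be estimated on an almost macroscopic scale. The outcome is a Wick formula for eigenvectors with error $N^{-D}$ for every $D$ (Proposition \ref{wick}).

Local rotations are the heuristic behind \cite{Deu,FK}. The vector fields we use also appear in the eigenvector moment flow \cite{BY} and in the Schwinger--Dyson equations for unitary integrals \cite{CGM}. The norm estimate rests on a theorem of Bandeira, Boedihardjo and van Handel \cite{BBvH} and on a Fock space factorization of the kind used by Lehner \cite{Leh}.

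\section{Main results}

A \emph{Wigner matrix} $X$ is real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$), with independent entries on and above the diagonal. For $i<j$, the variable $\sqrt NX_{ij}$ is distributed as $\xi$ if $\beta=1$, and as $(\xi+i\xi')/\sqrt2$ with an independent copy $\xi'$ if $\beta=2$. The variable $\sqrt NX_{ii}$ is distributed as $\xi_d$. The real random variables $\xi,\xi_d$ are centered, all their moments are bounded uniformly in $N$, and $\E\xi^2=1$. We call $X$ \emph{smooth} if $\xi$ and $\xi_d$ have $N$-independent densities of the form $e^{-V}$ with
\begin{equation}\label{smooth}
|V^{(k)}(x)|\le C_k(1+|x|)^{C_k},\qquad k\ge1 .
\end{equation}
The letter $W$ always denotes a GOE or GUE matrix, with density proportional to $\exp(-\beta N\Tr W^2/4)$.

We study
\begin{equation}\label{model}
H=H_0+\sqrt t\,X,\qquad \|H_0\|\le1,\quad 0<t\le1,
\end{equation}
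where $X$ is a smooth Wigner matrix and $H_0$ is a deterministic matrix of the same symmetry class. The eigenvalues are $\Lambda=(\lambda_1<\dots<\lambda_N)$. The eigenvectors $u_a$ carry independent uniformly distributed signs or phases. We write $\E_\Lambda$ and $\Cum_\Lambda$ for expectations and joint cumulants conditioned on $\Lambda$, and $\av A=N^{-1}\Tr A$. An \emph{observable} is a deterministic complex matrix of norm at most $1$.

\begin{definition}[Stochastic domination]
An event holds \emph{with overwhelming probability} if its complement has probability $O(N^{-D})$ for every $D>0$. We write $Y\prec Z$, or $Y=O_\prec(Z)$, if $|Y|\le N^\epsilon Z$ with overwhelming probability for every $\epsilon>0$. These bounds are uniform in indices, observables, $H_0$ and $t$.
\end{definition}

We often use that if $|Y|\le N^C$ and $Y\prec Z$ for a deterministic $Z\ge N^{-C}$, then conditional expectations of $Y$ are also $O_\prec(Z)$.

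Consider $n$ triples $(A_j,a_j,b_j)$, each consisting of an observable and two indices. A \emph{tour} is an ordering of the labels $1,\dots,n$, starting with $1$, in which the triples take the form
\[
(A_1',c_1,c_2),\ (A_2',c_2,c_3),\ \dots,\ (A_n',c_n,c_1).
\]
If $\beta=1$, a tour may in addition reverse any triple except the first, that is, replace it by $(A_j^T,b_j,a_j)$. Finally, the free cumulants $\kappa_n$ are defined by $\av{A_1\cdots A_n}=\sum_\pi\prod_{S\in\pi}\kappa_{|S|}(A_j:j\in S)$, where $\pi$ runs over the noncrossing partitions of $\{1,\dots,n\}$.

\begin{theorem}\label{thmW}
Let $H=X$ be a smooth Wigner matrix and fix $n\ge1$. For all observables $A_j$ and all indices $1\le a_j,b_j\le N$,
\begin{equation}\label{cumW}
\Cum_\Lambda\big(A_1[a_1,b_1],\dots,A_n[a_n,b_n]\big)=N^{1-n}\sum_{\rm tours}\kappa_n(A_1',\dots,A_n')+O_\prec(N^{-n}).
\end{equation}
In particular, for distinct $a_1,\dots,a_n$,
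\begin{equation}\label{cycW}
N^{n-1}\E_\Lambda A_1[a_1,a_2]A_2[a_2,a_3]\cdots A_n[a_n,a_1]=\kappa_n(A_1,\dots,A_n)+O_\prec(N^{-1}).
\end{equation}
\end{theorem}

The error in \eqref{cumW} is optimal. For the GUE and $a\ne b$ there is no tour for $A[a,a]$, $A[b,b]$, and their covariance is $-\kappa_2(A,A)/(N^2-1)$.

To state the result for general $H_0$, let $s$ be a standard semicircular element, free from the $N\times N$ matrices, in a tracial von Neumann algebra whose trace $\tau$ extends $\av\cdot$. Put $h=H_0+\sqrt t\,s$. The law $\mu$ of $h$ is supported in $[-3,3]$ and has a continuous density $\rho$.

\begin{theorem}\label{thmD}
There are absolute constants $c,C>0$ with the following property. Let $H$ be as in \eqref{model}, let $N^{-c}\le\theta\le t$, and put $\B=\{x:\rho(x)\ge\theta\}$. Fix $n\ge1$.

\emph{(i)} For all observables $A_1,\dots,A_n$ there is a unique real analytic function $F_n$ on $\{\rho>0\}^n$ such that
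\begin{equation}\label{defF}
\tau\big(f_1(h)A_1\cdots f_n(h)A_n\big)=\int F_n(A_1,\dots,A_n;x_1,\dots,x_n)\prod_{j}f_j(x_j)\,\mu(dx_j)
\end{equation}
for all $f_j\in C_c^\infty(\{\rho>0\})$ with pairwise disjoint supports. On $\B^n$ it satisfies $|\partial^\alpha F_n|\le C_{n,\alpha}\theta^{-C_n-12|\alpha|}$.

\emph{(ii)} On the event that all $\lambda_{a_j},\lambda_{b_j}$ lie in $\B$,
\begin{multline}\label{cumD}
\Cum_\Lambda\big(A_1[a_1,b_1],\dots,A_n[a_n,b_n]\big)\\
=N^{1-n}\sum_{\rm tours}F_n(A_1',\dots,A_n';\lambda_{c_1},\dots,\lambda_{c_n})+O_\prec(\theta^{-C_n}N^{-n}).
\end{multline}

\emph{(iii)} On the event that $\lambda_a,\lambda_b\in\B$, we have $A[a,b]-\delta_{ab}F_1(A;\lambda_a)\prec\theta^{-C}N^{-1/2}$.

\emph{(iv)} With overwhelming probability, all but $13\theta N$ eigenvalues lie in $\B$.
\end{theorem}

For a cycle with distinct indices there is exactly one tour. Every proper subproduct of such a cycle has mean zero because of the random signs. Hence \eqref{cumW} implies \eqref{cycW}, and \eqref{cumD} implies \eqref{FKansatz}. For repeated indices, the moment--cumulant relation expresses a moment as a sum over decompositions into tours, which gives the factorization rule of \cite{FK}. For fixed $\theta$, the cumulants of order $n\ge3$ of $\sqrt NA[a,b]$ are $O(N^{1-n/2})$, so the fluctuations are jointly Gaussian to leading order. An explicit formula for $F_n$ is given in \eqref{Fexplicit}.

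No regularity of $H_0$ is assumed. For example, $H_0$ may be any normalized Hamiltonian on $\log_2N$ spins, integrable or not, and the perturbation may be exponentially small in the number of spins. We do not optimize $c$. We also do not treat discrete entry distributions, or the spectral edges for $H_0\ne0$.

The same method gives the microscopic form of \eqref{ESvar}. Let $\gamma_a$ be the $a/N$-quantile of $\mu_{sc}$.

\begin{corollary}\label{corES}
For a smooth Wigner matrix and all $a\ne b$,
\[
N^3\Cov\big(|u_a(1)|^2,|u_b(1)|^2\big)=-\frac2\beta+s_2\gamma_a\gamma_b+s_4(\gamma_a^2-1)(\gamma_b^2-1)+O(N^{-1/7}).
\]
\end{corollary}

\section{An interpolation formula for eigenvectors}

In this section $H=H_1+\sqrt{t_1}\,W$, where $H_1$ is any deterministic matrix of the symmetry class of $W$ and $t_1>0$. We fix $\Lambda$ and put $p_c=u_cu_c^*$. Let $\nabla_a$ be the gradient with respect to $u_a$ if $\beta=1$, and with respect to $\bar u_a$ if $\beta=2$. Our main tool says that $u_a$ satisfies Gaussian integration by parts, with a covariance built from other eigenvectors.

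\begin{proposition}\label{interp}
Let $\mathcal I$ be an interval of length $2\eta$, let $P=\mathbf 1_{\mathcal I}(H)$, and let $\sigma\in\R$. Let $\{a\},K,J_0,\dots,J_{d-1}$ be disjoint sets of indices whose eigenvalues lie in $\mathcal I$, with $|J_i|=k$ for all $i$. Suppose that the weights $(w_c)_{c\in K}$ satisfy
\begin{equation}\label{repro}
\sum_{c\in K}w_c\,q(\lambda_c)=q(\lambda_a)\qquad\text{for all polynomials $q$ of degree less than $d$.}
\end{equation}
Let $\Phi$ be a polynomial in the entries of $u_c,\bar u_c$ with $c\notin K\cup J_0\cup\dots\cup J_{d-1}$. Then
\begin{multline}\label{interpbound}
\Big|\E_\Lambda u_a\Phi-\E_\Lambda\sum_{c\in K}w_c\,p_c\nabla_a\Phi\Big|\\
\le\Big(1+\sum_{c\in K}|w_c|\Big)\big(\sup|\Phi|+\sup|\nabla_a\Phi|\big)\,\E_\Lambda\Big(\frac{2N\eta}{t_1k}\,\|P(H_1-\sigma)P\|\Big)^d .
\end{multline}
The suprema are taken over orthonormal bases, and $|\cdot|$ is the Euclidean norm.
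\end{proposition}

The proof iterates the following exact identity.

\begin{lemma}\label{rot}
If $a\ne b$ and the polynomial $\Phi$ does not involve $u_b,\bar u_b$, then
\begin{equation}\label{rotid}
\E_\Lambda u_a\Phi=\E_\Lambda p_b\nabla_a\Phi+\frac N{t_1}(\lambda_a-\lambda_b)\E_\Lambda p_bH_1u_a\Phi .
\end{equation}
\end{lemma}

\begin{proof}
Given $\Lambda$, the matrix $U=(u_1,\dots,u_N)$ has density proportional to $e^S$ with respect to the Haar measure, where
\[
S=\frac{\beta N}{2t_1}\sum_c\lambda_c\langle u_c,H_1u_c\rangle .
\]
Define a derivation $\mathcal X$ by $\mathcal Xu_a=u_b$, $\mathcal Xu_b=-u_a$ if $\beta=1$, and by $\mathcal X\bar u_a=\bar u_b$, $\mathcal Xu_b=-u_a$ if $\beta=2$. All other variables are annihilated. For $\beta=1$ it generates right multiplication of $U$ by a rotation. For $\beta=2$ it is a complex linear combination of two generators of right multiplication. The invariance of the Haar measure therefore gives $\E_\Lambda[\mathcal X\Psi+\Psi\,\mathcal XS]=0$ for every polynomial $\Psi$. In both cases
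\[
\mathcal XS=\frac N{t_1}(\lambda_a-\lambda_b)\langle u_b,H_1u_a\rangle,\qquad \mathcal X(u_b\Phi)=-u_a\Phi+p_b\nabla_a\Phi .
\]
Taking $\Psi=u_b\Phi$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{interp}]
Choose $b_i\in J_i$ and apply \eqref{rotid} with $b=b_0$. In the last term, the matrix $p_{b_0}H_1$ involves neither $u_a$ nor $u_{b_1}$, so we can apply \eqref{rotid} to that term with $b=b_1$. Continue for $d$ steps, and then average over all choices of $b_0,\dots,b_{d-1}$. With $P_i=\sum_{b\in J_i}p_b$ and $D_i(x)=\frac N{t_1k}(x-H)P_i$, the result is
\begin{equation}\label{newton}
\E_\Lambda u_a\Phi=\mathsf q(\lambda_a)+\E_\Lambda D_0(\lambda_a)H_1\cdots D_{d-1}(\lambda_a)H_1u_a\Phi ,
\end{equation}
where
\[
\mathsf q(x)=\frac1k\sum_{r=0}^{d-1}\E_\Lambda D_0(x)H_1\cdots D_{r-1}(x)H_1P_r\nabla_a\Phi
\]
is a vector valued polynomial of degree less than $d$.

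In the last term of \eqref{newton}, each $H_1$ stands between two mutually orthogonal subprojections of $P$. It may thus be replaced by $P(H_1-\sigma)P$. Since $\|D_i(\lambda_a)\|\le 2N\eta/(t_1k)$, this term is at most $\sup|\Phi|$ times the last expectation in \eqref{interpbound}.

For $c\in K$, apply \eqref{newton} with $c$ in place of $a$ and with $\Phi'=\langle u_c,\nabla_a\Phi\rangle$ in place of $\Phi$. We have $u_c\Phi'=p_c\nabla_a\Phi$ and $\nabla_c\Phi'=\nabla_a\Phi$, so the same polynomial $\mathsf q$ appears. Thus $\E_\Lambda p_c\nabla_a\Phi$ equals $\mathsf q(\lambda_c)$ up to a remainder of the same form. Multiply by $w_c$, sum over $c$, and use \eqref{repro}.
\end{proof}

\section{Macroscopic correlation functions}

Let $m$ be the Stieltjes transform of $\mu$, and put $\omega=z+tm(z)$ and $M=(H_0-\omega)^{-1}$. We use the following facts from \cite{Bia}. One has $m=\av M$. For $\Im z>0$, the number $\omega(z)$ is the only solution of $\omega-t\av{(H_0-\omega)^{-1}}=z$ in the upper half plane. It extends continuously to $\R$, and $\rho=\Im m/\pi$ there.

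Taking imaginary parts gives $t\av{MM^*}\le1$, with equality at real points where $\rho>0$. Consequently
\begin{equation}\label{stab}
\Re\big(1-t\av{M^2}\big)\ge2t\av{(\Im M)^2}\ge2t(\Im m)^2 .
\end{equation}
Since $m'=\av{M^2}/(1-t\av{M^2})$, it follows that
\begin{equation}\label{holder}
(\Im m)^3\ \text{ is Lipschitz on the closed upper half plane, with constant } 2t^{-2}.
\end{equation}

For nonreal $z_1,\dots,z_n$, write $M_j=M(z_j)$ and $\omega_j=\omega(z_j)$. As in \cite{CES4}, we define matrices recursively by $\M_{ii}=M_i$ and
\begin{equation}\label{rec}
\M_{ij}=M_iA_i\M_{i+1,j}+t\sum_{l=i+1}^{j}\av{\M_{il}}M_i\M_{lj},\qquad i<j .
\end{equation}
The unknown $\av{\M_{ij}}$ on the right is found by taking the trace and dividing by $1-t\av{M_iM_j}$. By the resolvent identity,
\begin{equation}\label{denom}
\frac1{1-t\av{M_iM_j}}=\frac{\omega_i-\omega_j}{z_i-z_j}.
\end{equation}
If $|\Im z_i|,|\Im z_j|\ge y$, this is at most $1+y^{-2}$ in modulus.

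The next lemma is a standard global law. We include the proof because we need errors that are polynomial in the scale, uniformly in $H_0$ and $t$. Here $\|H_0\|\le4$ is allowed and smoothness of $X$ is not needed.

\begin{lemma}\label{global}
For smooth functions $f_j$ supported in $[-7,7]$ and observables $A_j$,
\begin{equation}\label{globallaw}
\av{f_1(H)A_1\cdots f_n(H)A_n}=\tau\big(f_1(h)A_1\cdots f_n(h)A_n\big)+O_\prec\Big(\frac1N\prod_j\|f_j\|_{C^{q}}\Big),
\end{equation}
where $q$ depends only on $n$. Also $\av{(H-z)^{-1}}=m(z)+O_\prec(N^{-1}|\Im z|^{-C})$ for bounded $z$, and
\begin{equation}\label{freeM}
\tau\big((h-z_1)^{-1}A_1\cdots(h-z_n)^{-1}A_n\big)=\av{\M_{1n}A_n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G_j=(H-z_j)^{-1}$, $R_{ij}=G_iA_iG_{i+1}\cdots A_{j-1}G_j$ and $\Theta=\av{R_{1n}A_n}$. The $z_j$ range over a bounded set, and $y$ is the smallest of $1$ and the $|\Im z_j|$. We write $\approx$ for equality up to $O(N^{-1+\epsilon}y^{-C_n})$ for every $\epsilon>0$, in operator norm for matrices.

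Let $x_\alpha$ be the independent real coordinates of $X$. Every derivative $\partial_\alpha^k\Theta$ with $1\le k\le4$ is $O(y^{-C_n}/N)$. If $k$ is odd and $\alpha$ belongs to an off-diagonal entry $(i,j)$, then each term of the derivative contains the $(i,j)$ or $(j,i)$ entry of a matrix of norm at most $y^{-C_n}$ that does not depend on $\alpha$. Hence
\begin{equation}\label{odd}
\sum_\alpha|\partial_\alpha^k\Theta|^2\le Cy^{-C_n}/N,\qquad k=1,3 .
\end{equation}
Let $\Theta^\alpha$ be $\Theta$ with $x_\alpha$ resampled. A second order Taylor expansion and \eqref{odd} give $\sum_\alpha|\Theta-\Theta^\alpha|^2\prec y^{-C_n}N^{-2}$. The moment form of the Efron--Stein inequality \cite{BBLM} states that
\[
\|\Theta-\E\Theta\|_{L^p}\le C_p\Big\|\Big(\sum_\alpha|\Theta-\Theta^\alpha|^2\Big)^{1/2}\Big\|_{L^p},\qquad p\ge2 .
\]
So $\Theta\approx\E\Theta$ in every $L^p$.

Next, differentiate $\E\Theta$ along $\sqrt uX+\sqrt{1-u}\,W$ and use the cumulant expansion. The second order terms cancel except on the diagonal. The third order terms are at most $CN^{-3/2}\E\sum_\alpha|\partial_\alpha^3\Theta|\approx0$, by \eqref{odd}. The remainder is $O(N^2\cdot N^{-2}\cdot y^{-C_n}/N)$. In computing $\E\Theta$ we may therefore take $X=W$.

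Gaussian integration by parts and the concentration just proved give
\begin{equation}\label{ibp}
\sqrt t\,\E WR_{1n}\approx-t\sum_{l=1}^n\E\av{R_{1l}}\,\E R_{ln}.
\end{equation}
For $\beta=1$ the additional terms $N^{-1}R_{1l}^TR_{ln}$ have been absorbed in the error. For $n=1$ this yields $\E G_1\approx(H_0-\omega')^{-1}$ with $\omega'=z_1+t\E\av{G_1}$. Thus $\omega'$ solves the equation for $\omega$ at a point $z'\approx z_1$. If $|z'-z_1|\le y/2$, uniqueness gives $\omega'=\omega(z')\approx\omega_1$, and so $\E G_1\approx M_1$. In the opposite case the same conclusion follows from the trivial norm bounds.

For $n\ge2$, insert $G_1=M_1-M_1(\sqrt tW+tm(z_1))G_1$ into $R_{1n}$ and use \eqref{ibp}. This shows that the matrices $\E R_{ij}$ satisfy \eqref{rec} up to $\approx$. Induction on the length and \eqref{denom} give $\E R_{1n}\approx\M_{1n}$.

The recursion \eqref{rec} is unchanged if $H_0$ and the $A_j$ are tensored with an identity matrix. Letting the size of that matrix tend to infinity, Voiculescu's asymptotic freeness theorem \cite{NS} gives \eqref{freeM}. Finally, \eqref{globallaw} follows from the Helffer--Sj\"ostrand formula, with almost analytic extensions of order larger than $C_n$, and Minkowski's inequality in $L^p$.
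\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD} (i) and (iv)]
Let $E\in\B$. Then $\Im\omega(E)=\pi t\rho(E)\ge\theta^2$. By \eqref{stab}, the map $\omega\mapsto\omega-t\av{(H_0-\omega)^{-1}}$ has derivative of modulus at least $\theta^3$ at $\omega(E)$. Its second derivative is $O(\theta^{-6})$ within distance $\theta^2/2$. Therefore $\omega(z)$ continues analytically from the upper half plane to the disc of radius $r=c_1\theta^{12}$ about $E$, where $c_1>0$ is an absolute constant. On this disc $|\omega-\omega(E)|\le\Im\omega(E)/2$. The same holds for the continuation from the lower half plane. In particular $\rho$ continues analytically to the disc, with $\frac12\rho(E)\le|\rho|\le\frac32\rho(E)$.

By \eqref{freeM} and Stieltjes inversion, \eqref{defF} holds with
\begin{equation}\label{Fexplicit}
F_n=\prod_{j=1}^n\frac1{2\pi i\rho(x_j)}\sum_{\varsigma\in\{\pm1\}^n}\varsigma_1\cdots\varsigma_n\,\av{\M_{1n}A_n}\Big|_{z_j=x_j+i\varsigma_j0}
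\end{equation}
at distinct points $x_j$. In particular $F_1(A;x)=\av{A\Im M(x)}/\Im m(x)$ and $|F_1|\le1$. By \eqref{rec} and \eqref{denom}, $F_n$ is meromorphic on the polydisc of radius $r$ about any point of $\B^n$. Its only possible poles are on the hyperplanes $z_i=z_j$, and there
\begin{equation}\label{mero}
|F_n|\le C_n\theta^{-C_n}\max_{i\ne j}|z_i-z_j|^{-C_n}\qquad(n\ge2).
\end{equation}

We claim that the poles cancel. Fix $i<j$ and a real point with $x_i=x_j$ and no other coincidence. For $l\ne i,j$ fix $f_l$ supported near $x_l$. The left side of \eqref{defF} then has the form $\tau(f_i(h)Yf_j(h)Z)$ with bounded $Y,Z$. Left and right multiplication by $h$ are commuting self-adjoint operators on $L^2(\tau)$. So this expression is the integral of $f_i\otimes f_j$ against a finite complex measure on $\R^2$. It follows that $\int F_n\prod_{l\ne i,j}f_l\,d\mu$ is integrable across $x_i=x_j$, and its Laurent series in $x_i-x_j$ has no negative powers. Since the $f_l$ are arbitrary, $F_n$ has no pole on $z_i=z_j$.

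Thus $F_n$ is holomorphic on the polydisc. For $z$ in the polydisc of radius $r/2$, apply the maximum principle to $\zeta\mapsto F_n(z_1+\zeta,\dots,z_n+n\zeta)$. We can choose a circle of radius between $r/(8n)$ and $r/(4n)$ on which all coordinates are at least $c_nr$ apart. Then \eqref{mero} gives $|F_n(z)|\le C_n\theta^{-C_n}$, and Cauchy's estimates give the derivative bounds. This argument applies to every $\theta\in(0,t]$, so $F_n$ is analytic on all of $\{\rho>0\}^n$. Uniqueness is clear from \eqref{defF}.

For (iv), take a cutoff $f$ with values in $[0,1]$ that is smooth on the scale $r$, equals $1$ on $\{\rho\ge2\theta\}$, and is supported in the $r$-neighbourhood of this set. That neighbourhood lies in $\B$. Since $\mu(\rho<2\theta)\le12\theta$, \eqref{globallaw} gives $\av{f(H)}\ge1-13\theta$ with overwhelming probability, provided $c$ is small.
\end{proof}

For $H_0=0$ and $t=1$, the formula for mixed moments of free variables \cite[Theorem 14.4]{NS} gives
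\begin{equation}\label{Fkappa}
F_n(A_1,\dots,A_n;x_1,\dots,x_n)=\kappa_n(A_1,\dots,A_n).
\end{equation}
Indeed, all other terms in that formula contain an integral of a product of at least two of the $f_j$, and these vanish.

\section{Compression to a spectral window}

We now bound the operator norm in \eqref{interpbound}, treating both theorems together. In the setting of Theorem \ref{thmW}, we put $\theta=t=1$ and $\B=[-2,2]$. Fix a small $\epsilon>0$ and set
\[
\vartheta=\theta N^{-\epsilon},\qquad t_1=tN^{-\epsilon},\qquad\eta=\vartheta^{16}.
\]
For $E\in\B$, let $\rho_E=(2-|E|+\eta)^{1/2}$ in the setting of Theorem \ref{thmW}, and $\rho_E=\rho(E)$ in that of Theorem \ref{thmD}. We take $c$ and $\epsilon$ so small that $\eta\ge N^{-1/20}$ and that all errors from Lemma \ref{global} with $n=1$ on the scale $\eta$ are $O(N^{-1/2})$.

For Wigner matrices we use rigidity in the form \cite{BK}
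\begin{equation}\label{rig}
\max_a|\lambda_a-\gamma_a|\prec N^{-2/3}.
\end{equation}
The next lemma is the reverse heat flow of \cite{EPRSY}. It is the only place where \eqref{smooth} is used.

\begin{lemma}\label{heat}
There is a matrix $X_1$, independent of $W$, such that $(1-N^{-\epsilon})^{-1/2}X_1$ is a Wigner matrix and the total variation distance between $X$ and $X_1+N^{-\epsilon/2}W$ is $O(N^{-D})$ for every $D$.
\end{lemma}

\begin{proof}
Let $p$ be the density of a rescaled real coordinate of $X$. Let $v\asymp N^{-\epsilon}$ be the variance of the corresponding rescaled coordinate of $N^{-\epsilon/2}W$, and let $g_v$ be its Gaussian density. Put
\[
\tilde p=\sum_{k<K}\frac{(-v/2)^k}{k!}\,p^{(2k)} .
\]
Then $\partial_v(\tilde p*g_v)$ is a constant multiple of $v^{K-1}p^{(2K)}*g_v$, so $\|\tilde p*g_v-p\|_{L^1}=O(v^K)$. The function $\tilde p$ has mass one, mean zero, and second moment $\int x^2p-v$.

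By \eqref{smooth}, we have $p/2\le\tilde p\le2p$ on $|x|\le v^{-c_K}$ for some $c_K>0$. Restrict $\tilde p$ to this interval, and restore the mass, mean and variance by a normalization and an affine change of variable. Since all moments of $p$ are finite, this changes $\tilde p$ by $O(v^K)$ in $L^1$. The resulting probability density has moments bounded uniformly in $K$, for $N$ large. Use it for the coordinates of $X_1$, sum the errors over the $O(N^2)$ coordinates, and let $K$ grow slowly with $N$.
\end{proof}

If two laws are at total variation distance $\delta$, the corresponding conditional expectations of a bounded variable given $\Lambda$ differ by $O(\delta)$ in $L^1$. All our assertions are therefore unaffected if we assume from now on that
\[
H=H_1+\sqrt{t_1}\,W,\qquad H_1=H_0+\sqrt t\,X_1 .
\]
By \eqref{rig}, $\|H_1\|\le4$ with overwhelming probability.

\begin{lemma}\label{compress}
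Let $E\in\B$ and $P_E=\mathbf 1_{[E-\eta,E+\eta]}(H)$. There is a real number $\sigma$, depending only on $E$ and $H_1$, such that with overwhelming probability
\[
\|P_E(H_1-\sigma)P_E\|\le C\vartheta\,t_1\rho_E .
\]
\end{lemma}

\begin{proof}
Condition on $H_1$. By the invariance of $W$ we may assume that $H_1$ is diagonal. Let $W'=W$ if $\beta=2$. If $\beta=1$, write $W=W'+N^{-1/2}\operatorname{diag}(g)$, where $g$ is a standard Gaussian vector independent of $W'$. In both cases all entries of $W'$ have variance $1/N$, and $\|W-W'\|\prec N^{-1/2}$.

Write $W'=\sum_\alpha g_\alpha B_\alpha$ with independent standard Gaussians $g_\alpha$. Put $L=\sum_\alpha B_\alpha\otimes l_\alpha$, where the $l_\alpha$ are free creation operators on the full Fock space. Then
\begin{equation}\label{fock}
L^*YL=\av Y\qquad\text{for every diagonal matrix }Y .
\end{equation}
In particular, $L+L^*$ is a standard semicircular element free from $H_1$. Let $h_1=H_1+\sqrt{t_1}(L+L^*)$.

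\emph{Step 1: reduction to an operator inequality.} Suppose that $\sigma=O(1)$, $\eta\le b\le1$, and
\begin{equation}\label{opineq}
\pm(H_1-\sigma)\le b\big(1+\eta^{-2}(h_1-E)^2\big).
\end{equation}
We show that then $\|P_E(H_1-\sigma)P_E\|\le3b$ with overwhelming probability.

We use \cite[Theorem 2.10]{BBvH}. Let $Z=Z_0+\sum g_\alpha Z_\alpha$ be a self-adjoint Gaussian matrix of size $2N$, and let $Z_{\rm free}$ be obtained by replacing each $g_\alpha$ with $l_\alpha+l_\alpha^*$. Put $\mathsf s^2=\|\sum Z_\alpha^2\|$, and let $\mathsf v^2$ be the norm of the covariance matrix of the entries of $Z$. The theorem implies that, with probability at least $1-e^{-u^2}$, the spectrum of $Z$ lies within distance $C\big((\mathsf{sv})^{1/2}(\log 2N)^{3/4}+\mathsf vu\big)$ of the spectrum of $Z_{\rm free}$.

For $2b\le y\le C'$, with a large constant $C'$, consider
\[
Z(y)=\begin{pmatrix}y\mp(H_1-\sigma)&\sqrt b\,\eta^{-1}(H-E)\\ \sqrt b\,\eta^{-1}(H-E)&-1\end{pmatrix}.
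\]
Its Schur complement is $S(y)=y\mp(H_1-\sigma)+b\eta^{-2}(H-E)^2$. With $h_1$ in place of $H$, this complement is at least $b$ by \eqref{opineq}. Hence the inverse of the free matrix has norm $O(\eta^{-2})$.

Apply the theorem with $W'$ in place of $W$. Here $\mathsf s=O(\eta^{-1})$ and $\mathsf v=O(\eta^{-1}N^{-1/2})$. For $u=\log N$, the distance between the spectra is $O(\eta^{-1}N^{-1/4}\log N)=o(\eta^2)$. Restoring $W$ also changes $Z(y)$ by $o(\eta^2)$. A union bound over a grid of mesh $1/N$ shows that, with overwhelming probability, $Z(y)$ and hence $S(y)$ are invertible for all $y\in[2b,C']$. Since $S(C')>0$, we get $S(2b)>0$. Compressing by $P_E$ proves the claim.

\emph{Step 2: the setting of Theorem \ref{thmD}.} Let $m_1$ and $\rho_1$ be the Stieltjes transform and the density of the law of $h_1$. Apply Lemma \ref{global} once to $H_0+\sqrt tX$, and once to $H_1+\sqrt{t_1}W$ conditionally on $H_1$. This gives $m_1(E+i\eta)-m(E+i\eta)\prec N^{-1/2}$. By \eqref{holder} for both models, $\rho_1(E)\ge\theta/2\ge\vartheta$ with overwhelming probability.

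In this step, put $\omega=E+t_1m_1(E)$, $M=(H_1-\omega)^{-1}$ and $v=\Im\omega\ge\vartheta^2$. Since $t_1\av{MM^*}=1$, \eqref{fock} shows that
\[
V_+=\sqrt{t_1}\,ML,\qquad V_-=\sqrt{t_1}\,M^*L
\]
are isometries, and that $V_-^*V_+=t_1\av{M^2}$. Let $\psi$ be a unit vector and $\delta=\|(h_1-E)\psi\|$. Set
\[
T=H_1-\Re\omega+\sqrt{t_1}\,L,\qquad\chi_\pm=(T\pm iv)\psi .
\]
Then $\|\chi_\pm\|\le C$. Multiplying out and using \eqref{fock}, we find $(1+V_\pm^*)\chi_\pm=(h_1-E)\psi$. Because $V_\pm$ are isometries,
\[
\|(1+V_\pm)\chi_\pm\|^2=2\Re\langle\chi_\pm,(1+V_\pm^*)\chi_\pm\rangle\le C\delta .
\]
It follows that
\[
\langle\chi_-,\chi_+\rangle=\langle V_-\chi_-,V_+\chi_+\rangle+O(\sqrt\delta)=t_1\av{M^2}\langle\chi_-,\chi_+\rangle+O(\sqrt\delta).
\]
By \eqref{stab}, $|\langle\chi_-,\chi_+\rangle|\le C\vartheta^{-3}\sqrt\delta$. On the other hand, with $\sigma=2\Re\omega-E$,
\[
\Im\langle\chi_-,\chi_+\rangle=v\langle\psi,(T+T^*)\psi\rangle=v\langle\psi,(H_1-\sigma+h_1-E)\psi\rangle .
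\]
Hence $|\langle\psi,(H_1-\sigma)\psi\rangle|\le C\vartheta^{-5}\sqrt\delta$. Since $\sqrt\delta\le\sqrt\eta\,(1+\delta^2/\eta^2)$, we obtain \eqref{opineq} with $b=C\vartheta^{-5}\sqrt\eta=C\vartheta^3\le C\vartheta t_1\rho_E$.

\emph{Step 3: the setting of Theorem \ref{thmW}.} Inequality \eqref{opineq} depends only on the joint distribution of $H_1$ and $L+L^*$. Let $x$ be a semicircular element of variance $1-t_1$, free from a standard semicircular element $s$. By \eqref{rig} for $H_1=X_1$, we can realize the distribution of $H_1$ by a step function of $x$ that is within $N^{-1/2}$ of $x$ in norm. This perturbation changes the two sides of \eqref{opineq} by $O(N^{-1/2}\eta^{-2})=o(\eta)$. It therefore suffices to prove \eqref{opineq} for $x$ and $h_1=x+\sqrt{t_1}s$, at the cost of doubling $b$.

The element $y=\sqrt{t_1}x-(1-t_1)s$ is semicircular, has variance at most one, and is free from $h_1$. Moreover $x=(1-t_1)h_1+\sqrt{t_1}y$. Let $g=(1+\eta^{-2}(h_1-E)^2)^{-1/2}$. Representing $y$ by creation operators as in \eqref{fock} gives $\|gyg\|\le2\tau(g^2)^{1/2}$. Also
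\[
\tau(g^2)=\eta\Im m(E+i\eta)\le C\eta\rho_E,\qquad\|g(h_1-E)g\|\le\eta .
\]
Thus \eqref{opineq} holds with $\sigma=(1-t_1)E$ and $b=C\sqrt{\eta\rho_E}$. Since $\rho_E\ge\sqrt\eta$, we have $b\le C\eta^{1/4}\rho_E\le C\vartheta t_1\rho_E$.
\end{proof}

\section{Individual eigenvectors}

We keep the parameters of the previous section. Fix $n$ and a large integer $d$. Partition $\R$ into \emph{cells} of length $\ell=\eta/(100n)$, and fix an $\eta/4$-net of $\B$ with $O(1/\eta)$ points. With overwhelming probability, every eigenvalue covered by our theorems is within $\eta/2$ of some net point $E$; for Theorem \ref{thmW} this uses \eqref{rig}. The window $[E-\eta,E+\eta]$ contains at least $40n$ cells on which $\rho\asymp\rho_E$. We call them the \emph{good} cells of that window. By \eqref{globallaw}, each of them contains at least $cN\ell\rho_E$ eigenvalues with overwhelming probability.

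We next construct weights satisfying \eqref{repro}. Fix a nonzero smooth function $w\ge0$ supported in $(-\frac12,\frac12)$. For a good cell $Q$ with center $e$, let
\[
w_r(x)=\frac{w(y)y^r}{\ell\rho(e)},\qquad y=\frac{x-e}\ell,\qquad0\le r<d .
\]
The matrix $\big(\int w_ry^{r'}d\mu\big)_{r,r'}$ is bounded and uniformly positive definite. By \eqref{globallaw}, replacing $\mu$ with the empirical eigenvalue distribution changes it by $O_\prec(\eta^{-C}/N)$. Hence, for $|x-e|\le2\eta$, there are linear combinations $f_{Q,x}$ and $N\phi_{Q,x}$ of the $w_r$ such that
\begin{equation}\label{kernels}
\int f_{Q,x}\,q\,d\mu=q(x)=\sum_c\phi_{Q,x}(\lambda_c)q(\lambda_c)\qquad\text{whenever }\deg q<d .
\end{equation}
Their coefficients are bounded and differ by $O_\prec(\eta^{-C}/N)$. The function $f_{Q,x}$ is deterministic, while $\phi_{Q,x}$ depends only on $\Lambda$. We have
\begin{equation}\label{kerbounds}
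\int|f_{Q,x}|\,d\mu+\sum_c|\phi_{Q,x}(\lambda_c)|\le C,\qquad\|\phi_{Q,x}\|_\infty\le\frac{C}{N\eta^2}.
\end{equation}
On the exceptional event where this construction fails we put $\phi_{Q,x}=0$.

Let $c_1,\dots,c_{2n}$ be indices covered by our theorems, with repetitions allowed. For each $\nu$ choose a good cell $Q_\nu$ in the window of $\lambda_{c_\nu}$. We require that these cells are distinct and contain none of $\lambda_{c_1},\dots,\lambda_{c_{2n}}$. Put $\phi_\nu=\phi_{Q_\nu,\lambda_{c_\nu}}$.

A \emph{pairing} is a partition of $\{1,\dots,2n\}$ into pairs $(\nu,\nu')$ with $c_\nu=c_{\nu'}$. If $\beta=2$, we require that $\nu$ is even and $\nu'$ is odd. If $\beta=1$, we write each pair so that $\nu<\nu'$.

\begin{proposition}[Wick formula]\label{wick}
For every $D$ and all sufficiently large $d$, with overwhelming probability, for all coordinates $x_1,\dots,x_{2n}$,
\begin{equation}\label{wickf}
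\E_\Lambda\prod_{j=1}^n\overline{u_{c_{2j-1}}(x_{2j-1})}\,u_{c_{2j}}(x_{2j})=\sum_{\rm pairings}\E_\Lambda\prod_{(\nu,\nu')}\phi_\nu(H)_{x_\nu x_{\nu'}}+O(N^{-D}).
\end{equation}
The same holds for every subproduct over $j$, with the same functions $\phi_\nu$.
\end{proposition}

\begin{proof}
Condition on $H_1$ as well as on $\Lambda$. Take the first remaining factor $u_{c_\nu}(x_\nu)$, with $\nu$ even if $\beta=2$, and let $\Phi$ be the product of the other factors. We apply Proposition \ref{interp} in the window of $\lambda_{c_\nu}$. Let $K$ be the set of indices of the eigenvalues in $Q_\nu$, and let $w_c=\phi_\nu(\lambda_c)$. Take $J_0,\dots,J_{d-1}$ from one further good cell, which is different from all of $Q_1,\dots,Q_{2n}$ and contains none of $\lambda_{c_1},\dots,\lambda_{c_{2n}}$. We can take $k\ge cN\ell\rho_E/d$. By Lemma \ref{compress},
\[
\frac{2N\eta}{t_1k}\|P_E(H_1-\sigma)P_E\|\le C_{n,d}N^{-\epsilon}
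\]
with overwhelming probability.

Therefore $u_{c_\nu}(x_\nu)\Phi$ may be replaced by $(\phi_\nu(H)\nabla_{c_\nu}\Phi)(x_\nu)$, with an error $O_\prec(N^{-\epsilon d})$. This pairs $\nu$ with each possible partner $\nu'$. The new factor $\phi_\nu(H)_{x_\nu x_{\nu'}}$ is bounded by \eqref{kerbounds}, and it involves only eigenvectors from $Q_\nu$. So it neither violates the hypotheses of Proposition \ref{interp} at later steps nor contributes to later gradients.

After $n$ steps we obtain \eqref{wickf} conditionally on $H_1$. Both sides are bounded and the $\phi_\nu$ depend only on $\Lambda$, so we may average over $H_1$ given $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmW} and of Theorem \ref{thmD} (ii) and (iii)]
Take $c_{2j-1}=a_j$ and $c_{2j}=b_j$. Multiply \eqref{wickf} by $\prod_j(A_j)_{x_{2j-1}x_{2j}}$ and sum over the coordinates. This multiplies the error by at most $N^{2n}$.

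A pairing splits $\{1,\dots,n\}$ into closed loops, and a loop on a subset $S$ is precisely a tour of the triples with labels in $S$. A loop of length $r$ contributes a factor
\[
\Tr\phi_{\nu_1}(H)A_1'\cdots\phi_{\nu_r}(H)A_r' .
\]
Let $Y_S$ be the sum of these traces over all tours of $S$. The moment of each subproduct is then a sum over partitions of the expected products of the $Y_S$. By M\"obius inversion on the lattice of partitions,
\begin{equation}\label{cumloops}
\Cum_\Lambda\big(A_1[a_1,b_1],\dots,A_n[a_n,b_n]\big)=\sum_{\mathcal P}\Cum_\Lambda(Y_S:S\in\mathcal P)+O_\prec(N^{-n}),
\end{equation}
where $\mathcal P$ runs over all partitions of $\{1,\dots,n\}$.

To evaluate a trace, expand each $\phi_\nu$ in the deterministic functions $w_0,\dots,w_{d-1}$ of its cell, and apply \eqref{globallaw}. We may then replace $N\phi_\nu$ by $f_\nu=f_{Q_\nu,\lambda_{c_\nu}}$. The cells are disjoint, so \eqref{defF} gives
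\[
N^{r-1}\Tr\phi_{\nu_1}(H)A_1'\cdots\phi_{\nu_r}(H)A_r'=\int F_r\prod_{i=1}^rf_{\nu_i}(x_i)\,\mu(dx_i)+O_\prec(\eta^{-C_r}/N).
\]
For Wigner matrices the integral equals $\kappa_r(A_1',\dots,A_r')$, by \eqref{Fkappa} and \eqref{kernels}. In the setting of Theorem \ref{thmD}, expand $F_r$ to order $d$ about the eigenvalues $\lambda_{c_{\nu_i}}$. By \eqref{kernels}, \eqref{kerbounds} and part (i), the integral equals the value of $F_r$ at those eigenvalues, up to $O(\theta^{-C_r}(\eta\theta^{-12})^d)$. This error is $O(1/N)$ for large $d$.

We have shown that $Y_S$ equals a function of $\Lambda$ up to $O_\prec(\eta^{-C_n}N^{-|S|})$. Cumulants of order at least two are unchanged by such shifts. Hence every partition with at least two blocks contributes $O_\prec(\eta^{-C_n}N^{-n})$ to \eqref{cumloops}. The partition with one block gives the sum over tours, with the same error. Since $\eta=(\theta N^{-\epsilon})^{16}$ and $\epsilon$ is arbitrary, this proves \eqref{cumW} and \eqref{cumD}.

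For (iii), put $\mathring A=A-F_1(A;\lambda_a)$, which has norm at most $2$. Expand $\E_\Lambda|\mathring A[a,b]|^{2p}$ into loops in the same way. By \eqref{kerbounds}, a loop of length $r\ge2$ is bounded by
\[
N(CN^{-1}\eta^{-2})^r\le(CN^{-1/2}\eta^{-2})^r .
\]
Loops of length one occur only if $a=b$. They are $O_\prec(\eta^{-C}/N)$ by the computation above. Thus $\E_\Lambda|\mathring A[a,b]|^{2p}\prec(\eta^{-C}N^{-1/2})^{2p}$ with an absolute constant $C$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corES}]
Let $f$ be a Lipschitz function supported in $[-3,3]$. By \cite[Theorem 2.2]{ES} and its proof, in which the Gaussian part of the fluctuation is independent of $H_{11}$, we have $N\operatorname{Var}f(H)_{11}=\mathcal V(f)+O_f(N^{-1/3})$. Polarization and the uniform boundedness principle give
\begin{equation}\label{ESunif}
N\Cov\big(f(H)_{11},g(H)_{11}\big)=\mathcal V(f,g)+O\big(N^{-1/3}\|f\|_{\rm Lip}\|g\|_{\rm Lip}\big),
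\end{equation}
where $\mathcal V(f,g)$ is the bilinear form associated with \eqref{ESvar}.

By \eqref{rig}, the cells in Proposition \ref{wick} can be chosen deterministically. Taking expectations in \eqref{wickf}, for the full product and for its two factors, we get
\[
\Cov\big(|u_a(1)|^2,|u_b(1)|^2\big)=\Cov\big(\phi_{Q,\lambda_a}(H)_{11},\phi_{Q',\lambda_b}(H)_{11}\big)+O(N^{-D})
\]
with two distinct cells $Q,Q'$. Put $f=f_{Q,\gamma_a}$ and $g=f_{Q',\gamma_b}$. By \eqref{rig}, $\|N\phi_{Q,\lambda_a}-f\|_\infty\prec\eta^{-C}N^{-2/3}$, and the same holds for $g$. Then \eqref{ESunif} and the Cauchy--Schwarz inequality give
\[
N^3\Cov\big(|u_a(1)|^2,|u_b(1)|^2\big)=\mathcal V(f,g)+O(N^{-1/6+C\epsilon}).
\]
The supports of $f$ and $g$ are disjoint, so $\int fg\,d\mu_{sc}=0$. By \eqref{kernels}, the integrals of $f$ against $1$, $x$ and $x^2-1$ are $1$, $\gamma_a$ and $\gamma_a^2-1$, and similarly for $g$. Substituting these values in $\mathcal V(f,g)$ and taking $\epsilon$ small proves the corollary.
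\end{proof}

\end{document}
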